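\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}

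\title[Equivariant T-Duality for Affine Torus Bundles]{Equivariant Topological T-Duality for Affine Torus Bundles over Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A T-duality between two twisted torus bundles gives a transformation between their twisted K-theory groups.
Dove and Schick proved that it is an isomorphism in equivariant K-theory for principal circle bundles over finite $G$-CW-complexes, where $G$ is a compact Lie group.
We prove that it is an equivariant KK-equivalence for principal torus bundles of any rank over any locally compact groupoid.
The same holds for affine torus bundles if the groupoid is proper or amenable, or if the rank is at most two.
For arbitrary affine bundles the transformation is invertible up to Kasparov's $\gamma$-element of $GL_n(\R)$.
The bound on the rank is sharp: in every rank $n\geq 3$ there are T-dual pairs between which no equivariant KK-equivalence exists.
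\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ and $\hat E$ be bundles of $n$-dimensional tori over a space $X$, carrying twists $P$ and $\hat P$.
The pairs $(E,P)$ and $(\hat E,\hat P)$ are topologically T-dual if their twists are identified over $E\times_X\hat E$ by a morphism $u$ that looks like the Poincar\'e line bundle on every fibre:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep={4.5em,between origins},row sep=1em]
 & E\times_X\hat E \arrow[ld,"p",swap] \arrow[rd,"\hat p"] & \\
 E \arrow[rd] & & \hat E \arrow[ld] \\
 & X &
\end{tikzcd}
\qquad u\colon p^*P\longrightarrow \hat p^*\hat P .
\end{equation}
Such a triple determines the T-duality transformation $T=\hat p_!\circ u^*\circ p^*$.
The basic theorem of the subject states that $T$ is an isomorphism of twisted K-theory groups \cite{BEM,BS,BRS}.

Dove and Schick \cite{DS} proved the equivariant version of this theorem for principal circle bundles over a finite $G$-CW-complex, with $G$ a compact Lie group.
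They leave tori of dimension $n>1$ open, and they point to a T-duality isomorphism for the K-theory of stacks as the general statement to aim for.
Their proof starts from a computation for cyclic groups and uses restriction to finite subgroups, so it is tied to compact Lie groups.

In this paper $G$ is a second countable, locally compact Hausdorff groupoid with a Haar system.
This includes the action of any second countable locally compact group on any second countable locally compact space, proper or not.
We allow any rank, graded twists, and affine torus bundles, on which $G$ may also act through automorphisms of the torus.
Write $V\to X$ for the vertical vector bundle of $E$.
For a principal bundle $V=X\times\R^n$, and in general $V$ takes the place of the degree shift by $n$.
Our main theorem is the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\bigl((E,P),(\hat E,\hat P),u\bigr)$ be a $G$-equivariant T-duality triple of affine torus bundles of rank $n$.
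The T-duality transformation
\[
T\in KK^G\bigl(C_0(E\times_XV,P),\,C_0(\hat E,\hat P)\bigr)
\]
is invertible in each of the following cases:
\begin{enumerate}
\item $E$ is a principal bundle, and $G$ and $n$ are arbitrary;
\item $G$ is proper, amenable or a-T-menable, and $E$ and $n$ are arbitrary;
\item $n\leq2$, and $G$ and $E$ are arbitrary.
\end{enumerate}
\end{theorem*}

In particular, for principal bundles we obtain isomorphisms
\[
K^*_G(E,P)\xrightarrow{\ \cong\ }K^{*-n}_G(\hat E,\hat P)
\]
with no further condition on $G$, for both reduced and maximal crossed products.
The inverse is the dual transformation, up to a Bott class (Theorem \ref{thm:metric}).

One would like to remove the three hypotheses altogether.
This is not possible, and we identify the obstruction.
The monodromy of $E$ pulls back Kasparov's $\gamma$-element of $GL_n(\R)$ to an idempotent $\gamma$ over $X$.

\begin{theorem*}[Theorems \ref{thm:gamma} and \ref{thm:counter}]
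For every equivariant T-duality triple there is a class $T^\dagger$ with $T^\dagger\circ T=\gamma$ and $T\circ T^\dagger=\gamma$.
For every $n\geq3$ there are a Lie group $G$ and a $G$-equivariant T-duality triple of rank $n$ over a point whose two sides are not $KK^G$-equivalent, by any class and in any degree.
\end{theorem*}

On the left-hand side of the Baum--Connes conjecture, $T$ is always an isomorphism (Corollary \ref{cor:top}).
We do not decide whether it is always an isomorphism for reduced crossed products.
With coefficients, that question contains the Baum--Connes conjecture with coefficients for $GL_n(\Z)$ (Corollary \ref{cor:BC}).

Our proof uses no cell decompositions and no computations for particular groups.
Following Mukai \cite{Mukai}, we compose $T$ with the dual transformation and show that the resulting kernel is concentrated on the diagonal.
The difficulty is that $u$ is only continuous, and that a non-proper action need not preserve any connection on it.
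We show that the relevant flat structures form an affine space, and we deform the action on the kernel, leaving both twists fixed, until one of these structures is invariant.
Fourier series then reduce the theorem to Bott periodicity.

\section{Background on Topological T-Duality}

Topological T-duality was introduced by Bouwknegt, Evslin and Mathai \cite{BEM}.
Bunke and Schick \cite{BS} gave it a topological framework for circle bundles, and Bunke, Rumpf and Schick \cite{BRS} defined T-duality triples for principal torus bundles.
Baraglia \cite{Bar} extended the theory to affine torus bundles.
In this non-equivariant setting, a Mayer--Vietoris argument reduces the isomorphism to the case of a single torus.

Apart from \cite{DS}, the equivariant results closest to ours concern finite groups.
Niblo, Plymen and Wright \cite{NPW} prove an equivariant Poincar\'e duality between a torus and its dual for linear actions of finite groups.
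Gomi, Kubota and Thiang \cite{GKT} prove that the Fourier--Mukai transform is an isomorphism for a finite group acting affinely on one torus, with twists coming from a twisted crystallographic group.
They do so by identifying it with a Dirac homomorphism; see also \cite{EH}.
Baraglia \cite{BarKR} treats affine torus bundles over a compact manifold with an involution, in KR-theory.
The papers \cite{GKT,BarKR} allow antilinear symmetries.
We work with complex-linear actions only, so we do not recover that part of their results.

A second approach, due to Mathai and Rosenberg \cite{MR}, defines the T-dual as a crossed product by $\R^n$ and uses the Connes--Thom isomorphism.
Daenzer \cite{Dae} developed it for principal bundles over groupoids.
Its input is a lift of the twist to a translation-equivariant one.
We start instead from an arbitrary triple and study the transformation $\hat p_!\circ u^*\circ p^*$ itself, equivariantly.
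The flat structures of Section \ref{sec:flat} are close in spirit to the reductions of gerbes along torus fibres used by Bunke and Nikolaus \cite{BN}.
We do not address the existence or uniqueness of T-duals.

\section{T-Duality over Groupoids: The Setup}

All spaces and groupoids are second countable, locally compact and Hausdorff.
We fix a groupoid $G$ with a Haar system and unit space $X$.
If a group $H$ acts on $X$, then the $H$-equivariant theory is the case $G=H\ltimes X$.
From now on, products of $G$-spaces are fibre products over $X$.
Tensor products of $G$-algebras are graded and taken over $X$, and $\one=C_0(X)$.
The facts about $KK^G$ that we use are listed as (K1)--(K7) in Appendix \ref{app}.

\begin{definition}
Let $\Lambda\to X$ be a locally constant bundle of free abelian groups of rank $n$, with a continuous action of $G$ by group isomorphisms, and let $V=\Lambda\otimes\R$.
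An \emph{affine torus bundle} with lattice $\Lambda$ is a locally trivial bundle $E\to X$ of $V/\Lambda$-torsors with a continuous $G$-action such that $g(e+v)=ge+gv$.
It is \emph{principal} if $\Lambda=X\times\Z^n$ with trivial action on $\Z^n$.
\end{definition}

\begin{definition}
A \emph{twist} on a $G$-space $Y$ is a locally trivial bundle $P\to Y$ of graded C*-algebras, with a continuous $G$-action, whose fibres are the compact operators on a non-zero separable graded Hilbert space.
Its section algebra is denoted $C_0(Y,P)$.
A \emph{morphism} $u\colon P\to Q$ is a bundle of graded $P$-$Q$ imprimitivity bimodules with a compatible continuous $G$-action.
Its inverse is the conjugate bimodule bundle $u^{-1}$.
\end{definition}

The equivariant projective unitary bundles of \cite{DS} define twists, and their isomorphisms define morphisms.
If $u,u'\colon P\to Q$ are morphisms, then the fibrewise bimodule maps form a graded Hermitian line bundle $\Hom(u,u')$; see \cite{RW} for this theory.
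In particular, an even isometric automorphism of $u$ is a continuous $U(1)$-valued function.
We use the same letter for a twist and for its pullbacks when no confusion can arise.

A \emph{T-duality diagram} consists of affine torus bundles $E,\hat E$ of rank $n$ with lattices $\Lambda,\hat\Lambda$, twists $P,\hat P$ on them, and a morphism $u$ as in \eqref{eq:diagram}.
Its \emph{kernel} is the bundle over $E\times E\times\hat E$ with fibres
\[
L(e',e,\hat e)=u_{e',\hat e}\otimes_{\hat P_{\hat e}}u^{-1}_{e,\hat e}.
\]
This is a morphism from $P_{e'}$ to $P_e$.
On the diagonal there is a canonical equivariant identification $L(e,e,\hat e)=P_e$.

Fix $x\in X$, $e\in E_x$ and $\hat e_0\in\hat E_x$, and consider the line bundle
\[
\ell_e(e',\hat e)=\Hom\bigl(L(e',e,\hat e_0),L(e',e,\hat e)\bigr)
\]
on $E_x\times\hat E_x$.
It is even, and it is trivial on $\{e\}\times\hat E_x$ and on $E_x\times\{\hat e_0\}$.
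Its Chern class therefore lies in $H^1(E_x)\otimes H^1(\hat E_x)$ and defines a pairing
\[
\beta_x\colon\Lambda_x\times\hat\Lambda_x\to\Z .
\]
We extend $\beta$ bilinearly to $V\times\hat V$.
For $\lambda\in\Lambda_x$ we write $\chi_\lambda=\exp(2\pi i\beta(\lambda,\cdot))$, which is a character of $\hat V_x/\hat\Lambda_x$.
Line bundles are classified by their Chern class.
So we may fix the sign of $\beta$ by requiring that there be continuous unit vectors $s(v,\hat e)\in\ell_e(e+v,\hat e)$, for $v\in V_x$, with
\begin{equation}\label{eq:quasi}
s(v+\lambda,\hat e)=\chi_\lambda(\hat e-\hat e_0)\,s(v,\hat e).
\end{equation}
By homotopy invariance, $\beta$ is independent of $e$ and $\hat e_0$ and is locally constant in $x$.
By naturality it is $G$-invariant.

\begin{definition}
A T-duality diagram is a \emph{T-duality triple} if it satisfies the \emph{Poincar\'e condition}: the pairing $\beta_x$ is perfect for every $x\in X$.
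\end{definition}

To compare this with the usual definition, forget the action and restrict $u$ to $E_x\times\{\hat e_0\}$ and $\{e\}\times\hat E_x$.
This trivialises $P$ on $E_x$ and $\hat P$ on $\hat E_x$, and turns $u$ into a line bundle on $E_x\times\hat E_x$.
Up to the sign convention, $\beta_x$ is the mixed K\"unneth component of the Chern class of that line bundle.
The Poincar\'e bundle condition of \cite{BRS} says that this component is the standard pairing.
A Borel construction has the same fibres as the original bundle, so the equivariant triples of \cite{DS} are triples in our sense.
We also see that the \emph{dual diagram} $\bigl((\hat E,\hat P),(E,P),u^{-1}\bigr)$ has the transposed pairing, up to sign.

\begin{example}\label{ex:noflux}
Every affine torus bundle $E$ with the trivial twist has a T-dual.
Let $\hat E=V^*/\Lambda^*$.
A point $\xi\in\hat E_x$ is a coset of $\Lambda_x^*$, and the spaces $\cH_\xi=\ell^2(\xi)$ form an equivariant Hilbert bundle $\cH\to\hat E$.
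For $v\in V_x$ define
\[
U_v\delta_\omega=\exp(2\pi i\langle\omega,v\rangle)\,\delta_\omega\qquad(\omega\in\xi).
\]
If $\lambda\in\Lambda_x$, then $U_\lambda$ is the scalar $\exp(2\pi i\langle\xi,\lambda\rangle)$ on $\cH_\xi$.
Hence $V/\Lambda$ acts on $\cK(\cH)$ by conjugation, and we can form the twist
\[
\hat P=\bigl(E\times\cK(\cH)\bigr)\big/\bigl((e+v,a)\sim(e,U_vaU_v^{-1})\bigr).
\]
Its pullback to $E\times\hat E$ is canonically $\cK(\cH)$, so $\cH$ defines an equivariant morphism $u$ from the trivial twist to $\hat p^*\hat P$.
Trivialise $\hat P$ over $\hat E_x$ using a point $e\in E_x$.
Then $u$ becomes the line bundle spanned at $(e+v,\xi)$ by $U_v|_{\cH_\xi}$, or its dual.
The formula for $U_\lambda$ shows that $\beta$ is the canonical pairing up to sign.
\end{example}

\section{The T-Duality Transformation}\label{sec:T}

Given a T-duality diagram, put
\[
A=C_0(E,P),\qquad \hat A=C_0(\hat E,\hat P),\qquad \Sigma^VA=A\otimes C_0(V).
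\]
We define $K^*_G(E,P)=K_{-*}(A\rtimes G)$, using either the reduced or the maximal crossed product.
For actions of compact groups this is the definition in \cite{DS}, by the Green--Julg theorem.
Classes in $KK^G$ act on these groups by descent.

In this section we assume that $V$ has a continuous $G$-invariant metric.
The assumption is removed in Section \ref{sec:general}.
Let $C$ be the section algebra of the complex Clifford bundle of $V$, and let $S=\bigwedge^*V\otimes\C$.
In terms of exterior and interior multiplication, set
\[
c(v)=\varepsilon(v)+\iota(v),\qquad \bar c(v)=i\bigl(\varepsilon(v)-\iota(v)\bigr).
\]
These are two anticommuting Clifford actions by odd self-adjoint operators.
Together they make $S$ a Morita equivalence between $C\otimes C$ and $\one$.
Write $\phi(t)=t(1+t^2)^{-1/2}$.

The \emph{Bott class} $b\in KK^G(C,C_0(V))$ is given by the module $C_0(V)\otimes S$, the action $c$ and the operator $\phi(\bar c(v))$.
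For $Y=E$ or $Y=V$, the \emph{Dirac class} $d_Y\in KK^G(C_0(Y)\otimes C,\one)$ is given by the fibrewise $L^2$-forms $L^2(Y)\otimes S$, the action $c$ and the operator $\phi(D_Y)$.
Here
\[
D_Y=d+d^*=\sum_j\bar c(v_j)(-i\partial_j)
\]
for an orthonormal basis $(v_j)$ of the fibre of $V$.
By Bott periodicity (K5), $b$ and $d_V$ are invertible.
In particular, $\Sigma^V$ is an autoequivalence of the category $KK^G$.
The \emph{push-forward} along $Y$ is
\[
{\textstyle\int_Y}=d_Y\circ(1\otimes b^{-1})\in KK^G\bigl(C_0(Y)\otimes C_0(V),\one\bigr).
\]

The sections of $u$ form a Hilbert module over $C_0(E\times\hat E,\hat P)=\hat A\otimes C_0(E)$.
Since $p$ is proper, $A$ acts on this module by compact operators.
We obtain a class $[u]\in KK^G(A,\hat A\otimes C_0(E))$, which is the composite $u^*\circ p^*$.

\begin{definition}\label{def:T}
The \emph{T-duality transformation} is
\[
T=\bigl(1_{\hat A}\otimes{\textstyle\int_E}\bigr)\circ\bigl([u]\otimes1_{C_0(V)}\bigr)\in KK^G(\Sigma^VA,\hat A).
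\]
The transformation of the dual diagram is denoted $\hat T$.
\end{definition}

Every ingredient, and hence $T$, is natural under pullback along homomorphisms of groupoids.

\begin{remark}
For principal circle bundles, $T$ induces the transformation of \cite{DS} up to a universal sign.
Indeed, both $\int_E$ and the Pontryagin--Thom push-forward used there are associated, as in (K3), with classes in $KK^{S^1}(C(S^1)\otimes C_0(\R),\C)$.
By Poincar\'e duality \cite[\S4]{Kas88}, this group is $K^0_{S^1}(S^1)\cong\Z$.
Both classes are generators, because they become fundamental classes of $S^1$ when the action is forgotten.
\end{remark}

\section{Flattening the Kernel}\label{sec:flat}

For fixed $e'$ and $e$, the bundle $L(e',e,\cdot)$ over $\hat E_x$ should be thought of as the flat line bundle with holonomy $e'-e$.
We now make this precise.
No metric is needed in this section.

\begin{definition}
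A \emph{flattening} over an open set $U\subseteq E$ is a family of even isometric bimodule isomorphisms
\[
\tau_{v,e}(\hat e',\hat e)\colon L(e+v,e,\hat e)\to L(e+v,e,\hat e'),\qquad (v,e,\hat e',\hat e)\in V\times U\times\hat E\times\hat E,
\]
continuous in all variables, such that
\begin{enumerate}
\item[(a)] $\tau_{v,e}(\hat e'',\hat e')\,\tau_{v,e}(\hat e',\hat e)=\tau_{v,e}(\hat e'',\hat e)$;
\item[(b)] $\tau_{0,e}(\hat e',\hat e)$ is the identity of $P_e$;
\item[(c)] $\tau_{v+\lambda,e}(\hat e',\hat e)=\chi_\lambda(\hat e'-\hat e)\,\tau_{v,e}(\hat e',\hat e)$ for $\lambda\in\Lambda$.
\end{enumerate}
\end{definition}

Let $\cF(U)$ be the space of continuous real functions $f(e',e,\hat e)$ on $E\times U\times\hat E$ that vanish for $e'=e$ and have mean zero in $\hat e$ with respect to Haar measure.
It is a module over the continuous real functions of $e\in U$.
It acts on flattenings by
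\[
\tau^f_{v,e}(\hat e',\hat e)=\exp\bigl(2\pi i\,[f(e+v,e,\hat e')-f(e+v,e,\hat e)]\bigr)\,\tau_{v,e}(\hat e',\hat e).
\]

\begin{lemma}\label{lem:flat}
Any two flattenings over $U$ differ by a unique element of $\cF(U)$.
There exists a flattening over all of $E$.
\end{lemma}

\begin{proof}
The ratio of two flattenings is a continuous $U(1)$-valued function $r_{v,e}(\hat e',\hat e)$.
It satisfies the cocycle identity (a), it equals $1$ for $v=0$, and it is $\Lambda$-periodic in $v$.
For any $\hat e_0$, the map $r_{v,e}(\cdot,\hat e_0)$ is null-homotopic through the maps $r_{tv,e}(\cdot,\hat e_0)$.
Hence there is a unique continuous real function $f_{v,e}$ on $\hat E_x$ of mean zero with
\[
r_{v,e}(\hat e',\hat e)=\exp\bigl(2\pi i\,[f_{v,e}(\hat e')-f_{v,e}(\hat e)]\bigr).
\]
Locally on $X$ we can take $\hat e_0$ to be a continuous section.
The logarithm of $r_{v,e}(\cdot,\hat e_0)$ that vanishes at $\hat e_0$ is then jointly continuous, and therefore so is $f$.
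By uniqueness, $f_{0,e}=0$ and $f_{v+\lambda,e}=f_{v,e}$.
So $f$ defines an element of $\cF(U)$, which proves the first claim.

We next construct a flattening near a given point $e_0\in E$.
Trivialise $\Lambda$ and $\hat\Lambda$ and choose a local section $\hat e_0$ of $\hat E$.
In the coordinates $e'-e$ and $\hat e-\hat e_0$, the line bundles $\ell_e$ form a continuous family on a fixed compact torus.
This family is trivial over a neighbourhood $U$ of $e_0$.
So there are sections $s_e$ satisfying \eqref{eq:quasi} that depend continuously on $e\in U$.
Each $s_e(0,\hat e)$ is a scalar of modulus one, and after dividing $s_e(v,\hat e)$ by it we may assume that $s_e(0,\hat e)=1$.
Then $\tau_{v,e}(\hat e',\hat e)=s_e(v,\hat e')s_e(v,\hat e)^{-1}$ is a flattening over $U$.

Finally, let $\tau_i$ be flattenings over the members $U_i$ of an open cover of $E$, and let $(\rho_i)$ be a subordinate partition of unity.
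Write $\tau_i=\tau_j^{f_{ij}}$ over $U_i\cap U_j$.
By uniqueness, $f_{ki}+f_{ij}=f_{kj}$.
With $f_i=\sum_k\rho_kf_{ki}$, the flattenings $\tau_i^{f_i}$ therefore agree on overlaps.
\end{proof}

If $G$ is not proper, we cannot average to obtain an invariant flattening.
We change the action instead.

\begin{proposition}\label{prop:invariant}
There is a continuous family of $G$-actions $*_t$ on $L$, for $t\in[0,1]$, with the following properties.
\begin{enumerate}
\item Each $*_t$ is compatible with the given actions on $E\times E\times\hat E$ and on $P$.
\item The action $*_0$ is the given one, and every $*_t$ agrees with it over the diagonal $e'=e$.
\item There is a flattening over $E$ that is invariant under $*_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a flattening $\tau$ over $E$.
An arrow $g\colon x\to y$ transports the restriction of $\tau$ to the fibre over $x$ to a flattening $g\tau$ of the fibre over $y$, because $\beta$ is invariant.
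So $g\tau=\tau^{f_g}$ for a unique function $f_g$ on $E_y\times E_y\times\hat E_y$ that vanishes on the diagonal and has mean zero in $\hat e$.
Applying Lemma \ref{lem:flat} to the pullback of the diagram along the range map $G\to X$ shows that $f_g(w)$ is jointly continuous in $g$ and $w$.
Since $G$ preserves the diagonal and the Haar measures, uniqueness gives
\[
f_{gh}(w)=f_g(w)+f_h(g^{-1}w).
\]
It follows that
\[
g*_tl=\exp\bigl(-2\pi i\,t\,f_g(gw)\bigr)\,gl,\qquad l\in L(w),
\]
defines an action.
It differs from the given action by scalars of modulus one, which are trivial on the diagonal.
This gives (1) and (2).
Transporting $\tau$ with $g*_t$ yields $(g\tau)^{-tf_g}=\tau^{(1-t)f_g}$, and for $t=1$ this is $\tau$.
\end{proof}

\section{Bundles with an Invariant Metric}\label{sec:metric}

Consider a T-duality triple for which $V$ has an invariant metric.
We identify $\hat V$ with $V$ by requiring $\langle v,\xi\rangle=\beta(v,\xi)$, and we give $\hat V$ the resulting metric.
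The dual triple leads to the same pair of metrics.
Symmetry isomorphisms of the tensor product are suppressed from the notation.

\begin{theorem}\label{thm:metric}
If $V$ has a $G$-invariant metric, then $T$ is invertible.
More precisely,
\[
\hat T\circ\Sigma^{\hat V}T=1_A\otimes{\textstyle\int_{\hat V}}\ \in\ KK^G\bigl(A\otimes C_0(\hat V)\otimes C_0(V),A\bigr).
\]
\end{theorem}

For principal bundles with the standard pairing, $\int_{\hat V}$ comes from a generator of the group $KK(C_0(\R^{2n}),\C)$.
So in that case $\hat T$ is inverse to $T$, up to Bott periodicity and a sign that depends only on $n$.

\begin{proof}
Suppose the formula holds.
As $\int_{\hat V}$ is invertible and $\Sigma^{\hat V}$ is an autoequivalence, $T$ has a left inverse.
The formula for the dual triple shows that $T\circ\Sigma^V\hat T$ is invertible, so $T$ also has a right inverse.
It thus suffices to prove the formula.

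Let $\hat C$ be the Clifford algebra of $\hat V$, which is a second copy of $C$.
Put $T'=T\circ(1_A\otimes b)=(1\otimes d_E)\circ([u]\otimes1_C)$, and define $\hat T'$ in the same way.
The formula is equivalent to
\begin{equation}\label{eq:goal}
\hat T'\circ(T'\otimes1_{\hat C})=1_A\otimes\bigl(d_V\circ(b\otimes1_C)\bigr),
\end{equation}
where $b$ is now regarded as a class from $\hat C$ to $C_0(V)$.
We use the spaces
\[
Y=E\times E,\qquad W=V\times E,\qquad q\colon W\to Y,\quad q(v,e)=(e+v,e).
\]
The map $q$ is an equivariant covering.
On $Y$ and $W$, the letter $P$ denotes the pullback along the last coordinate $e$.
Thus $B:=C_0(Y,P)=A\otimes C_0(E)$ and $C_0(W,P)=A\otimes C_0(V)$.

\smallskip
\emph{Step 1: composing the kernels.}
The composite $([u^{-1}]\otimes1_{C_0(E)})\circ[u]$ is the class $[L]\in KK^G(A,B\otimes C_0(\hat E))$ of the module of sections of $L$.
The algebra $A$ acts on this module through the coordinate $e'$, by compact operators.
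By (K1) we may apply $d_E$ last, which gives
\begin{equation}\label{eq:kappa}
\hat T'\circ(T'\otimes1_{\hat C})=(1_A\otimes d_E)\circ(\kappa\otimes1_C),\qquad
\kappa=(1_B\otimes d_{\hat E})\circ([L]\otimes1_{\hat C}).
\end{equation}
The actions $*_t$ of Proposition \ref{prop:invariant} form a homotopy of cycles for $[L]$.
We may therefore replace the action on $L$ by $*_1$ and fix an invariant flattening $\tau$.

\smallskip
\emph{Step 2: Fourier decomposition.}
For $(v,e)\in W$ over $x\in X$, let $N(v,e)$ be the space of sections $\sigma$ of $L(e+v,e,\cdot)$ over $\hat E_x$ that satisfy
\[
\sigma(\hat e')=\tau_{v,e}(\hat e',\hat e)\,\sigma(\hat e).
\]
By (a), evaluation at any $\hat e_0$ identifies $N(v,e)$ with $L(e+v,e,\hat e_0)$.
Since $\tau$ is continuous and invariant, $N$ is an equivariant morphism of twists over $W$, from $P_{e+v}$ to $P_e$.
By (b) and Proposition \ref{prop:invariant}(2), we have $N(0,e)=P_e$ equivariantly.
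By (c),
\begin{equation}\label{eq:shift}
N(v+\lambda,e)=\chi_\lambda(\cdot-\hat e_0)\,N(v,e).
\end{equation}
The Poincar\'e condition says that $\lambda\mapsto\chi_\lambda$ is a bijection from $\Lambda_x$ to the characters of $\hat V_x/\hat\Lambda_x$.
Multiplication identifies $N(v,e)\otimes L^2(\hat E_x)$ with the $L^2$-sections of $L(e+v,e,\cdot)$.
So, for $y\in Y$, there is an orthogonal decomposition
\[
L^2\bigl(\hat E_x,L(y,\cdot)\bigr)=\bigoplus_{w\in q^{-1}(y)}N(w).
\]
Let $\cL$ be the Hilbert $B$-module with these fibres.
Let $\ell^2(q)$ be the completion of $C_c(W)$ for the $C_0(Y)$-valued inner product given by summing over the fibres of $q$.
After rescaling by the square root of the volume of $\hat E_x$, we obtain an equivariant unitary
\begin{equation}\label{eq:fourier}
\cL\cong C_0(W,N)\otimes_{C_0(W)}\ell^2(q).
\end{equation}

\smallskip
\emph{Step 3: computing $\kappa$.}
The module underlying the product $\kappa$ is $\cL\otimes S$.
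Let $\mathcal D$ be the operator on it that acts on $N(v,e)\otimes S$ as $2\pi\bar c(v)$.
It is regular, self-adjoint and invariant, and it graded commutes with $A\otimes\hat C$.
Moreover, $a(\mathcal D+i)^{-1}$ is compact for $a\in A$, because each fibre of $q$ contains only finitely many points with $|v|$ bounded.
Hence $(\cL\otimes S,\phi(\mathcal D))$ is a cycle.
By (K4), it represents $\kappa$ once we show that $\phi(\mathcal D)$ is a $\phi(D_{\hat E})$-connection.

Let $\sigma\in C_c(W,N)$ be homogeneous and supported in an open set on which $q$ is injective.
On that set $v$ is a continuous function $v(y)$ of $y\in Y$.
Regard $\sigma$ as a section of $L$, and let
\[
K_\sigma\colon B\otimes L^2(\hat E)\otimes S\to\cL\otimes S
\]
be multiplication by $\sigma$.
On the Fourier mode $\chi_\lambda$, the operator $D_{\hat E}$ acts as $2\pi\bar c(\lambda)$.
By \eqref{eq:shift}, $K_\sigma$ maps this mode into $N(v(y)+\lambda,e)\otimes S$, where $\mathcal D$ acts as $2\pi\bar c(v(y)+\lambda)$.
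Therefore
\[
\mathcal DK_\sigma-(-1)^{|\sigma|}K_\sigma D_{\hat E}=2\pi\,\bar c(v(y))\,K_\sigma .
\]
The right-hand side is bounded and adjointable.
Its product with $(D_{\hat E}+i)^{-1}$ is compact, because $\sigma$ is a limit of elements $\sigma a$ with $a\in B$ and $a(D_{\hat E}+i)^{-1}$ is compact.
Lemma \ref{lem:connection} now gives the connection condition for $\sigma$.
These $\sigma$ generate the module of sections of $L$ over $B\otimes C_0(\hat E)$, so $\phi(\mathcal D)$ is a connection.

The algebra $C_0(W)$ acts on $\ell^2(q)$ by compact operators.
Twisting by $P$ therefore gives a class $q_!\in KK^G(C_0(W,P),B)$.
By \eqref{eq:fourier} and (K4), what we have shown is that
\[
\kappa=q_!\circ b_N,\qquad b_N=\bigl[C_0(W,N)\otimes S,\ \phi(2\pi\bar c(v))\bigr]\in KK^G\bigl(A\otimes\hat C,\,C_0(W,P)\bigr).
\]

\smallskip
\emph{Step 4: contracting to the diagonal.}
In the cycle $b_N$, replace $N(v,e)$ by $N(tv,e)$ for $t\in[0,1]$.
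Let $a\in A$ act through $a(e+tv)$, and keep the operator unchanged.
This is an equivariant homotopy of cycles, because $\|a(e+tv)\|(1+|v|^2)^{-1}$ vanishes at infinity on $W\times[0,1]$.
At $t=0$ we have $N(0,e)=P_e$, and the factor $2\pi$ can be scaled to $1$.
Hence $b_N=1_A\otimes b$.

\smallskip
\emph{Step 5: passing to the universal cover.}
We claim that
\[
(1_A\otimes d_E)\circ(q_!\otimes1_C)=1_A\otimes d_V .
\]
For fixed $e$, the map $v\mapsto e+v$ is a Riemannian covering $V_x\to E_x$.
So $f\otimes h\mapsto f\cdot(h\circ q)$ identifies the module underlying the left-hand side with $A\otimes L^2(V)\otimes S$, equivariantly and compatibly with the left actions.
Let $f\in C_c(W,P)$ be homogeneous and have continuous derivatives in $v$, and put $K_fh=f\cdot(h\circ q)$.
By the Leibniz rule,
\[
D_VK_f-(-1)^{|f|}K_fD_E=\sum_j\bar c(v_j)K_{-i\partial_jf}.
\]
As in Step 3, this operator is adjointable and becomes compact on multiplication by $(D_E+i)^{-1}$.
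Such $f$ are dense, so $\phi(D_V)$ is a $\phi(D_E)$-connection by Lemma \ref{lem:connection}.
The claim follows from (K4).

Substituting Steps 3, 4 and 5 into \eqref{eq:kappa} gives \eqref{eq:goal}.
\end{proof}

\section{The General Case: Arbitrary Monodromy}\label{sec:general}

Without an invariant metric there is no invariant Dirac operator along the fibres.
We therefore work over the space of all metrics and descend to $X$ with Kasparov's Dirac and dual Dirac elements.

Let $z\colon Z\to X$ be the bundle of inner products on the fibres of $V$.
It is associated with the frame bundle of $V$ and has fibre $GL_n(\R)/O(n)$.
Applying (K3) to the classes in (K6), we obtain a $G\ltimes Z$-algebra $\mathcal C$ and classes
\[
\delta\in KK^G(z_*\mathcal C,\one),\qquad \eta\in KK^G(\one,z_*\mathcal C),\qquad \gamma=\delta\circ\eta\in KK^G(\one,\one).
\]
The bundle $z^*V$ has a tautological invariant metric, so its frame bundle reduces to $O(n)$.
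By (K6), this implies $z^*\gamma=1$.

For groups, the following lemma is due to Kasparov \cite[\S5]{Kas88}.
We include the proof for groupoids.

\begin{lemma}\label{lem:descend}
The class $\gamma$ is idempotent.
For separable nuclear $G$-algebras $A_1$ and $A_2$, pullback is a bijection
\[
z^*\colon\gamma\cdot KK^G(A_1,A_2)\longrightarrow KK^{G\ltimes Z}(z^*A_1,z^*A_2).
\]
\end{lemma}

\begin{proof}
For $\theta\in KK^{G\ltimes Z}(z^*A_1,z^*A_2)$ define
\[
\rho(\theta)=(\delta\otimes1_{A_2})\circ z_*(1_{\mathcal C}\otimes\theta)\circ(\eta\otimes1_{A_1}).
\]
By the projection formula in (K2), $\rho(z^*\alpha)=\gamma\alpha$ for $\alpha\in KK^G(A_1,A_2)$.
In particular, $\gamma^2=\rho(z^*\gamma)=\rho(1)=\gamma$.

Convex combinations of metrics give an equivariant homotopy over $X$ between the two projections $Z\times Z\to Z$.
Since $z^*A_1$ and $z^*A_2$ are pulled back from $X$, this yields $\pr_1^*\theta=\pr_2^*\theta$.
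Base change and the projection formula then give
\[
z^*z_*(1_{\mathcal C}\otimes\theta)
=\pr_{1*}(1_{\pr_2^*\mathcal C}\otimes\pr_2^*\theta)
=\pr_{1*}(1_{\pr_2^*\mathcal C}\otimes\pr_1^*\theta)
=1_{z^*z_*\mathcal C}\otimes\theta .
\]
Hence $z^*\rho(\theta)=z^*\gamma\cdot\theta=\theta$.
Finally, $\gamma\rho(\theta)=\rho(z^*\rho(\theta))=\rho(\theta)$.
So $\rho$ is the required inverse.
\end{proof}

Pull back a given T-duality diagram to $Z$, and let $T_Z$ be its transformation for the tautological metric.

\begin{definition}\label{def:Tgeneral}
The \emph{T-duality transformation} of an arbitrary T-duality diagram is the unique class $T\in\gamma\cdot KK^G(\Sigma^VA,\hat A)$ with $z^*T=T_Z$.
\end{definition}

An invariant metric is an equivariant section $m$ of $z$.
If one exists, then $\gamma=m^*z^*\gamma=1$ and $T=m^*T_Z$.
So Definition \ref{def:Tgeneral} extends Definition \ref{def:T}, and the latter does not depend on the metric.

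\begin{theorem}\label{thm:gamma}
For every T-duality triple there is a class $T^\dagger\in KK^G(\hat A,\Sigma^VA)$ with
\[
T^\dagger\circ T=\gamma\cdot1_{\Sigma^VA}\qquad\text{and}\qquad T\circ T^\dagger=\gamma\cdot1_{\hat A}.
\]
The class $T$ is invertible if and only if $\gamma$ acts as the identity on both $\Sigma^VA$ and $\hat A$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:metric} for the groupoid $G\ltimes Z$, the class $T_Z$ is invertible.
Let $T^\dagger=\rho(T_Z^{-1})$.
In each of the two equations, both sides are multiples of $\gamma$ and pull back to the identity.
They are therefore equal by Lemma \ref{lem:descend}.
This also gives one direction of the last claim.
For the other, compose the equation $T=\gamma T$ with $T^{-1}$ on either side.
\end{proof}

We say that the \emph{monodromy lies in} a subgroup $\Gamma\subseteq GL_n(\Z)$ if the frame bundle of $\Lambda$ reduces equivariantly to $\Gamma$.
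We can now prove the main theorem.

\begin{theorem}\label{thm:main}
The T-duality transformation of a $G$-equivariant T-duality triple of rank $n$ is a $KK^G$-equivalence in each of the following cases:
\begin{enumerate}
\item $E$ is principal, or more generally $V$ has an invariant metric;
\item $G$ is proper or a-T-menable, for instance amenable;
\item $n\leq2$, or more generally the monodromy lies in an a-T-menable group.
\end{enumerate}
It then induces isomorphisms $K^*_G(E\times V,P)\cong K^*_G(\hat E,\hat P)$ for both the reduced and the maximal crossed product.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:gamma} and descent, it is enough to show that $\gamma=1$.
We have already seen this in case (1).
If $G$ is proper, then averaging any metric against a cut-off function makes it invariant, and we are again in case (1).

Consequently, for arbitrary $G$, the pullback of $\gamma$ to any proper $G$-space is $1$.
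By the projection formula, $\gamma$ acts as the identity on every algebra over such a space.
If $G$ is a-T-menable, then by (K7) the identity of $\one$ factors through such an algebra.
As $\gamma$ is central, $\gamma=1$.

If the monodromy lies in $\Gamma$, then $\gamma$ is associated, as in (K3), with the corresponding class for $\Gamma$ acting on $\Z^n$ over a point.
When $\Gamma$ is a-T-menable, that class is $1$ by case (2).
The group $GL_1(\Z)$ is finite and $GL_2(\Z)$ acts properly on a tree, so both are a-T-menable.
\end{proof}

The Poincar\'e condition cannot be weakened.

\begin{proposition}
If the transformation of a T-duality diagram is invertible, then the diagram satisfies the Poincar\'e condition.
\end{proposition}

\begin{proof}
Restrict to a point $x\in X$ with the trivial groupoid, and trivialise both twists.
Then $u$ is a line bundle on $E_x\times\hat E_x$.
Multiplication by a line bundle on either factor is invertible, so we may assume that $c_1(u)=\pm\beta_x$.
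The Chern character identifies the K-theory of a torus with its integral cohomology.
By the families index theorem, $T$ becomes the map $y\mapsto\pm\int_{E_x}y\cup\exp(\pm\beta_x)$.
This map sends $H^{n-k}(E_x)$ to $H^k(\hat E_x)$.
For $k=1$ it is, up to sign, the homomorphism $\Lambda_x\to\hat\Lambda_x^*$ induced by $\beta_x$.
That homomorphism must therefore be bijective.
\end{proof}

Recall that $K^{\mathrm{top}}_*(G;M)$ is a direct limit of groups $KK^G_*(C_0(Y),M)$ over proper $G$-spaces $Y$.
We saw above that $\gamma$ acts as the identity on each such $C_0(Y)$.
So Theorem \ref{thm:gamma} has the following consequence.

\begin{corollary}\label{cor:top}
For every T-duality triple and every separable $G$-algebra $M$, the class $T\otimes1_M$ induces an isomorphism on $K^{\mathrm{top}}_*(G;-)$.
If $G$ satisfies the Baum--Connes conjecture with coefficients, then it induces an isomorphism on the K-theory of reduced crossed products.
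\end{corollary}

The second statement has a converse.

\begin{corollary}\label{cor:BC}
Let $\Gamma\subseteq GL_n(\Z)$ act linearly on $E=\R^n/\Z^n$ and on the dual torus $\hat E$.
Consider the triple given by the trivial twists and the Poincar\'e bundle.
Then $T\otimes1_M$ induces an isomorphism on the K-theory of reduced crossed products for every separable $\Gamma$-algebra $M$ if and only if $\Gamma$ satisfies the Baum--Connes conjecture with coefficients.
\end{corollary}

\begin{proof}
One direction is Corollary \ref{cor:top}.
Conversely, suppose that $T\otimes1_M$ induces a surjection.
Since $T=\gamma T$, the class $\gamma$ acts as the identity on $K_*((C(\hat E)\otimes M)\rtimes_r\Gamma)$.
The origin of $\hat E$ is fixed, so $M$ is an equivariant retract of $C(\hat E)\otimes M$.
Hence $\gamma$ acts as the identity on $K_*(M\rtimes_r\Gamma)$.
By (K6), the assembly map for $M$ is bijective.
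\end{proof}

\section{Failure in Rank at Least Three}

Theorem \ref{thm:gamma} leaves open whether some class other than $T$ could always be an equivalence.
We show that none can.
The tool is the Kazhdan projection, used as in Connes' well-known argument that $\gamma\neq1$ for non-compact groups with property (T).

Let $n\geq3$, and put $V=\R^n$, $\TT=V/\Z^n$, $\Gamma=SL_n(\Z)$ and
\[
G=(\TT\times V^*)\rtimes\Gamma .
\]
The group $V^*\rtimes\Gamma$ has finite covolume in $V^*\rtimes SL_n(\R)$, and $\TT$ is compact.
So $G$ has property (T) by \cite[Corollary 1.4.16, Theorem 1.7.1, Proposition 1.7.6]{BHV}.
Hence there is a projection $\mathsf k\in C^*(G)$ that acts in every unitary representation as the projection onto the invariant vectors \cite{AW}.

Let $\TT\rtimes\Gamma$ act affinely on $E=\TT$, and take the triple of Example \ref{ex:noflux}.
The origin of $E$ identifies $\hat P$ with $\cK(\cH)$, and $[v]\in\TT$ then acts on $\hat P$ by conjugation with $U_v$.
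Let $\zeta\in V^*$ act trivially on $E$, by translation on $\hat E$, and on $\cH$ by $R_\zeta\delta_\omega=\delta_{\omega+\zeta}$.
Then
\begin{equation}\label{eq:heisenberg}
R_\zeta U_vR_\zeta^{-1}=\exp(-2\pi i\langle\zeta,v\rangle)\,U_v .
\end{equation}
So conjugation by $R_\zeta$ commutes with conjugation by $U_v$, and $V^*$ acts on $\hat P$.
The identification $\hat p^*\hat P=\cK(\cH)$ that defines $u$ is $V^*$-equivariant.
We have thus constructed a $G$-equivariant T-duality triple over a point, with $A=C(\TT)$ and $\hat A=C(\hat E,\cK(\cH))$.

In what follows, $M$ is any separable graded $\Gamma$-algebra, on which $G$ acts through $\Gamma$.
Taking $M=C_0(\R^k)$, $M=C_0(V^*)$ or a $\Gamma$-equivariant twist of the point covers all degree shifts and orientation twists.

\begin{lemma}\label{lem:noinvariant}
Let $\cE$ be a $G$-equivariant Hilbert $\hat A\otimes M$-module.
A non-degenerate covariant representation of $(\cK(\cE),G)$ has no non-zero $G$-invariant vector.
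\end{lemma}

\begin{proof}
The module $C(\hat E,\cH)\otimes M$ is a Morita equivalence from $\hat A\otimes M$ to $C(\hat E)\otimes M$.
Let $\cE_1$ be the tensor product of $\cE$ with this module, so that $\cK(\cE_1)=\cK(\cE)$.
Since $U_v$ implements the action of $[v]$ on $\hat A$, the formula $W_v=[v]\otimes U_v$ defines a strongly continuous group of unitaries on $\cE_1$.
They are $C(\hat E)\otimes M$-linear, so they are multipliers of $\cK(\cE)$.
An element $\zeta\in V^*$ acts on $\cK(\cE)$ by conjugation with $\zeta\otimes R_\zeta$.
As $\zeta$ and $[v]$ commute in $G$, equation \eqref{eq:heisenberg} gives
\[
\zeta\cdot W_v=\exp(-2\pi i\langle\zeta,v\rangle)\,W_v .
\]
Let $\psi$ be an invariant vector.
The continuous function $h(v)=\langle\psi,W_v\psi\rangle$ satisfies $h(v)=\exp(-2\pi i\langle\zeta,v\rangle)h(v)$ for all $\zeta$.
So $h(v)=0$ for $v\neq0$, and by continuity $\|\psi\|^2=h(0)=0$.
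\end{proof}

\begin{theorem}\label{thm:counter}
For the triple above, let $A'$ be either $A$ or $\Sigma^VA$.
There is a non-zero class in $K_0(A'\rtimes_{\max}G)$ that is mapped to zero by every element of $KK^G(A',\hat A\otimes M)$, for every $M$.
In particular, $A'$ is not $KK^G$-equivalent to $\hat A\otimes M$.
\end{theorem}

\begin{proof}
All crossed products in this proof are maximal.
The projection $\mathsf k$ is a multiplier of $A'\rtimes G$, and we first show that it lies in $A'\rtimes G$.
For $A'=A$ this holds because $A$ is unital.

For $A'=A\otimes C_0(V)$, consider an invariant vector in a non-degenerate covariant representation.
Its spectral measure on $V$ is finite and $\Gamma$-invariant.
For $i\neq j$, the powers of the elementary matrix $1+E_{ij}$ move every point with $v_j\neq0$ to infinity.
By Poincar\'e recurrence, the measure is supported at the origin.
So if $f\in C_0(V)$ and $f(0)=1$, then $\mathsf k=f\mathsf k\in A'\rtimes G$.

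Next, $G$ and $A$ act covariantly on $L^2(\TT)$, and so does $\Sigma^VA$ by evaluation at $0\in V$.
Convolution with a continuous function on $\TT$ is a compact operator, so $A'\rtimes G$ acts by compact operators.
The projection $\mathsf k$ acts with rank one.
Hence $[\mathsf k]\neq0$ in $K_0(A'\rtimes G)$.

Now let $(\cE,F)$ be a cycle for $KK^G(A',\hat A\otimes M)$.
The image of $[\mathsf k]$ under its descent is represented by a cycle on the module $\mathsf k(\cE\rtimes G)$.
Choose a faithful non-degenerate representation of $(\hat A\otimes M)\rtimes G$ on a Hilbert space $H_0$.
Inducing it along $\cE\rtimes G$ gives the Hilbert space $\cE\otimes_{\hat A\otimes M}H_0$ with the diagonal action of $G$.
This is a non-degenerate covariant representation of $\cK(\cE)$.
Since $g\mathsf k=\mathsf k$ for $g\in G$, the range of $\mathsf k$ consists of invariant vectors.
By Lemma \ref{lem:noinvariant} this range is zero, and by faithfulness $\mathsf k(\cE\rtimes G)=0$.
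\end{proof}

Together, Theorems \ref{thm:main} and \ref{thm:counter} show that the two sides of every equivariant T-duality triple of rank $n$ are $KK^G$-equivalent, for every $G$, if and only if $n\leq2$.

\section{Examples}\label{sec:examples}

We end with three applications of Theorem \ref{thm:main} to the triples of Example \ref{ex:noflux}.

\begin{example}
Let $K$ be a compact connected Lie group with maximal torus $\TT$, let $\mathfrak t$ be the Lie algebra of $\TT$, and let $N$ be its normaliser.
The group $K\times N$ acts on $K$ by $(k,m)\cdot y=kym^{-1}$.
For this action, $K\to K/\TT$ is an affine torus bundle whose monodromy is the Weyl group.
Write $\hat\TT$ for the dual torus.
For every closed subgroup $H\subseteq K\times N$ we obtain
\[
K^*_H(K\times\mathfrak t)\cong K^*_H(K/\TT\times\hat\TT,\hat P).
\]
This includes the conjugation action of $N$, which does not commute with the principal $\TT$-action unless $K$ is abelian.
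\end{example}

\begin{example}
Let $H$ be any second countable locally compact group, acting on $\TT^n$ by translations through a homomorphism $\varphi\colon H\to\TT^n$.
Then
\[
K_*\bigl(C(\TT^n)\rtimes_rH\bigr)\cong K_{*+n}\bigl(C(\hat\TT^n,\hat P)\rtimes_rH\bigr),
\]
whether or not $H$ satisfies the Baum--Connes conjecture.
For $n=1$, the algebra on the left is $C^*_r(H)\rtimes\Z$, where $\Z$ acts by multiplication with the character $\varphi$.
The algebra on the right is Morita equivalent to the mapping torus of this automorphism.
So in this case the theorem reproduces the Pimsner--Voiculescu isomorphism.
\end{example}

\begin{example}
Let $H$ be any countable group of affine transformations of the two-torus $\TT^2$, for instance $(\mathbb Q/\Z)^2\rtimes GL_2(\Z)$.
In general the action is not proper, the group is not amenable, and there is no invariant metric.
Nevertheless $C_0(\TT^2\times\R^2)$ and $C(\hat\TT^2,\hat P)$ are $KK^H$-equivalent.
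\end{example}

\appendix
\section{Groupoid Equivariant KK-Theory}\label{app}

We collect the results on Le Gall's theory $KK^G$ that are used above.
Algebras are separable and graded, and Kasparov products are written as compositions.
For (K1)--(K4) see \cite{LeGall}, and also \cite{EM}.

\begin{enumerate}
\item[(K1)]
The nuclear $G$-algebras and the groups $KK^G$ form a symmetric monoidal category under the tensor product over $X$, with unit $\one$.
In particular, $KK^G(\one,\one)$ acts centrally on all morphisms.
Morphisms may also be tensored with any separable $G$-algebra.
There are descent functors from $KK^G$ to $KK$ for the reduced and the maximal crossed product.

\item[(K2)]
An equivariant map $f\colon Y'\to Y$ of $G$-spaces gives a monoidal pullback functor $f^*\colon KK^{G\ltimes Y}\to KK^{G\ltimes Y'}$ and a forgetful functor $f_*$ in the other direction.
They satisfy the projection formula $f_*(\alpha\otimes f^*\alpha')=f_*\alpha\otimes\alpha'$ and base change for fibre products.
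Both identities hold already for cycles.

\item[(K3)]
Let $H$ be a locally compact group.
A $G$-equivariant principal $H$-bundle over $X$ is a generalised morphism from $G$ to $H$.
Forming associated bundles gives a monoidal functor $KK^H\to KK^G$, which is compatible with pullback and with reduction of the structure group.

\item[(K4)]
An equivariant Hilbert module $\cE_1$ with a left action by compact operators defines a cycle $(\cE_1,0)$.
Following a cycle $(\cE_0,F_0)$ by it gives $(\cE_0\otimes\cE_1,F_0\otimes1)$.
Following it by a cycle $(\cE_2,F_2)$ gives the class of any cycle $(\cE_1\otimes\cE_2,F)$ in which $F$ is an $F_2$-connection.
This means that $FK_\sigma-(-1)^{|\sigma|}K_\sigma F_2$ is compact for all homogeneous $\sigma\in\cE_1$, where $K_\sigma\psi=\sigma\otimes\psi$.
It suffices to check this on generators of $\cE_1$.

\item[(K5)]
(Bott periodicity \cite[\S5]{Kas80}.)
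The Dirac class in $KK^{O(n)}(C_0(\R^n)\otimes Cl_n,\C)$ is invertible.
Its inverse is the Bott element, given by Clifford multiplication with $v(1+|v|^2)^{-1/2}$.
Applying (K3) to the orthonormal frame bundle of $V$ shows that $d_V$ is invertible.
So is $b$, which is the Bott element tensored with $1_C$ and followed by the Morita equivalence $S$.

\item[(K6)]
(The $\gamma$-element \cite[\S5]{Kas88}.)
Let $\mathcal C_n$ be the section algebra of the Clifford bundle of $GL_n(\R)/O(n)$.
There are classes $\delta_n\in KK^{GL_n(\R)}(\mathcal C_n,\C)$ and $\eta_n\in KK^{GL_n(\R)}(\C,\mathcal C_n)$ such that $\gamma_n=\delta_n\circ\eta_n$ restricts to $1\in KK^{O(n)}(\C,\C)$.
For a discrete subgroup $\Gamma\subseteq GL_n(\R)$ and a $\Gamma$-algebra $M$, the assembly map is injective with image $\gamma_n\cdot K_*(M\rtimes_r\Gamma)$; see \cite[\S4.4]{GJV}.

\item[(K7)]
(Higson--Kasparov \cite{HK} for groups, Tu \cite{Tu} for groupoids.)
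Suppose that $G$ is a-T-menable, that is, it acts properly and isometrically on a continuous field of affine Euclidean spaces.
Amenable groupoids have this property.
Then the identity of $\one$ factors in $KK^G$ through a nuclear $G\ltimes Y$-algebra for some proper $G$-space $Y$.
\end{enumerate}

The connection condition in (K4) is verified with the following standard lemma; compare \cite{Kuc}.
Recall that $\phi(t)=t(1+t^2)^{-1/2}$.

\begin{lemma}\label{lem:connection}
Let $D_1$ and $D_2$ be odd regular self-adjoint operators on graded Hilbert modules $\cE_1$ and $\cE_2$ over the same algebra.
Let $K\colon\cE_2\to\cE_1$ be a homogeneous adjointable operator that maps a core of $D_2$ into the domain of $D_1$.
Suppose that $R=D_1K-(-1)^{|K|}KD_2$ extends to an adjointable operator and that $R(D_2+i)^{-1}$ is compact.
Then $\phi(D_1)K-(-1)^{|K|}K\phi(D_2)$ is compact.
\end{lemma}

\begin{proof}
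Replacing $D_2$ by $(-1)^{|K|}D_2$ removes the signs.
With $\mu=(1+r^2)^{1/2}$, we have
\[
\phi(D_j)=\frac1\pi\int_0^\infty\bigl((D_j+i\mu)^{-1}+(D_j-i\mu)^{-1}\bigr)\,dr
\]
on the domain of $D_j$.
Moreover,
\[
(D_1\pm i\mu)^{-1}K-K(D_2\pm i\mu)^{-1}=-(D_1\pm i\mu)^{-1}R\,(D_2\pm i\mu)^{-1}.
\]
The right-hand side is compact and has norm at most $\|R\|/(1+r^2)$.
So $\phi(D_1)K-K\phi(D_2)$ is a norm-convergent integral of compact operators.
\end{proof}

\end{document}
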